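\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak P}
\newcommand{\cl}{\mathfrak L}
\newcommand{\cn}{\mathfrak N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\chr}{\mathrm{char}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
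\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Hyp}[Thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Bipartite Euler systems and isotropic submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard proved that a bipartite Euler system gives one divisibility in the
anticyclotomic main conjecture for an elliptic curve, and gives equality
under a nonvanishing condition. We deduce his theorem, in its original
generality, from an elementary statement about an isotropic submodule of
$\Lambda^{2r}$. The proof uses no Cassels--Tate pairing, no control theorem
and no specialization of the Iwasawa algebra $\Lambda$, and it is the same
at $p\Lambda$ as at every other height one prime.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$, a prime $p>3$ of good ordinary
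or multiplicative reduction, and an imaginary quadratic field $K$ of
discriminant prime to $pN$. The dual Selmer group $X$ of $E$ over the
anticyclotomic $\Z_p$-extension of $K$ is a module over the Iwasawa algebra
$\Lambda$. Depending on a sign, one expects that $X$ is either torsion and
governed by a $p$-adic $L$-function $\lambda^\infty$, or of rank one and
governed by a Heegner class $\kappa^\infty$. Bertolini and Darmon \cite{BD}
bounded $X$ in the first case by raising the level at auxiliary
\emph{admissible} primes. Howard \cite{How} axiomatized their construction
as a \emph{bipartite Euler system}: a family of scalars $\lambda_\gn$ and
cohomology classes $\kappa_\gn$, indexed by products of admissible primes and
linked by reciprocity laws. His main result \cite[Theorem 3.2.3]{How} says
that, for either sign, such a family determines the rank of $X$ and bounds
its torsion, and that the bound is sharp if enough of the $\lambda_\gn$ are
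nonzero. The purpose of this article is to give a simpler proof of that
result, which is restated below as Theorem \ref{main}.

Howard's proof has two stages, both modeled on \cite{MR}. The first takes
place over a principal Artinian ring. A generalized Cassels--Tate pairing
\cite{HowHeeg} determines the shape of the Selmer modules, an induction
bounds them when the Euler system satisfies a freeness condition, and a
connectedness theorem for an infinite graph shows that the error in the bound
is constant. The second stage returns to $\Lambda$ by specializing at a
sequence of height one primes approaching a given one, which requires a
uniform control theorem. Recent accounts and extensions
\cite{BBL, DLV, LN, LPV} follow Howard's strategy. The closest earlier work
to ours is that of Sweeting \cite{Sw}, who simplifies the theory by letting
the admissible primes tend to infinity along an ultrafilter and developing
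Galois cohomology for the resulting ultraprimes.

Our argument runs as follows. Choose $r$ admissible primes which detect every
class in $H^1(K,E[p])$ unramified outside $pN$. The Selmer group relaxed at
these primes embeds in their local cohomology, which is a sum of $r$
hyperbolic planes. Taking the primes to be admissible modulo higher and
higher powers of $p$, and passing to a subsequence, we obtain a single
isotropic submodule $L\subset\Lambda^{2r}$. The compact Selmer group $\cS$
and the module $X$ are recovered as
$$
\cS\cong L\cap F,\qquad X\cong\Lambda^{2r}/(L+F),
$$
where $F$ is spanned by $r$ of the coordinate vectors. From this point on no
more primes are chosen. The Euler system has become a finite list of vectors
and scalars, indexed by the vertices of an $r$-dimensional cube, and we may
simply \emph{localize} at a height one prime. The linear algebra of
\S\ref{dvr} then takes the place of both stages of Howard's proof.

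Several of the ingredients are borrowed. The passage to a limit of admissible
primes is Sweeting's idea, and descends from Taylor--Wiles patching; here it
is done only once, so the pigeonhole principle suffices. Selmer groups are
treated as intersections of isotropic submodules in \cite{PR, BKLPR}, and
relaxing at enough primes to kill the strict Selmer group is the usual first
step in the theory of Stark systems \cite{Sak}. Lemmas \ref{transverse} and
\ref{edge} are elementary counterparts of Corollaries 2.2.10 and 2.2.12 of
\cite{How}. The exchange of one auxiliary prime for another in Lemma
\ref{exchange} is a device of Kolyvagin \cite{Kol}. It shows that Howard's
criterion for equality need only be checked for one $\lambda_\gn$; when that
element is a unit, this is an observation of Burungale, Castella and Kim
\cite{BCK}.

No result of \cite{How} is assumed. Apart from standard algebraic number
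theory, we use the duality theorems recalled in \S\ref{selmer} and the list
of subgroups of $\mathrm{GL}_2(\F_p)$. In one case, when $p$ splits in $K$
and $E$ has split multiplicative reduction at $p$, we also use the
transcendence of the Tate period \cite{BDGP}. That input does not appear in
\cite{How}, where the local analysis at $p$ is referred to the good reduction
case treated in \cite{HowHeeg}. If $p\nmid N$, then \S\ref{variant} and the
last two paragraphs of the proof of Lemma \ref{local torsion} are not needed.

\section{Euler systems over discrete valuation rings}\label{dvr}

This section contains only linear algebra. Let $R$ be a discrete valuation
ring with uniformizer $\pi$ and valuation $\ord$. Fix $r\ge1$, and let $V$ be
the free $R$-module with basis $e_1,f_1,\dots,e_r,f_r$. Give $V$ the
symmetric bilinear form for which $(e_i,f_i)=1$ and all other pairings of
basis vectors vanish. For $x\in V$ let $\ind(x)\le\infty$ be the least
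valuation of a coordinate of $x$.

\subsection{Selmer modules}

A \emph{vertex} is a subset $n\subset\{1,\dots,r\}$. Its \emph{neighbors} are
the sets $n*i$ obtained by adding or removing one element $i$. Let
$F_n\subset V$ be the isotropic submodule whose $i$th basis vector is $f_i$
if $i\in n$, and $e_i$ if $i\notin n$. For $x\in F_n$ write $x_i$ for the
coefficient of that vector. Then
\begin{equation}\label{pair}
(x,y)=x_iy_i\qquad\text{for }x\in F_n,\ y\in F_{n*i}.
\end{equation}

An isotropic submodule of $V$ has rank at most $r$. Let $M$ be an isotropic
direct summand of rank exactly $r$, and set
$$
S_n=M\cap F_n,\qquad X_n=V/(M+F_n),\qquad t(n)=\len(X_{n,\tors}).
$$
The modules $S_n$ and $X_n$ are the kernel and cokernel of $M\to V/F_n$, so
they have the same rank.

\begin{Lem}\label{transverse}
There is a vertex $o$ with $V=M\oplus F_o$.
\end{Lem}

\begin{proof}
Denote images in $V/\pi V$ by a bar, and choose $o$ so that
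$\overline M\cap\overline F_o$ has the least possible dimension. Suppose
this space contains a vector $x$ with $x_i\ne0$. By (\ref{pair}), every
$y\in\overline M\cap\overline F_{o*i}$ has $y_i=0$, and so lies in
$\overline F_o$. Thus $\overline M\cap\overline F_{o*i}$ is a subspace of
$\overline M\cap\overline F_o$ which omits $x$, a contradiction. Hence
$\overline M\cap\overline F_o=0$, and Nakayama's lemma gives the claim.
\end{proof}

\begin{Lem}\label{edge}
Let $m=n*i$, and suppose that $S_m=0$ and $S_n\neq0$. Then $S_n$ is free of
rank one. A generator $s$ satisfies $\ind(s)=0$ and
$$
t(m)=t(n)+2\,\ord(s_i).
$$
\end{Lem}

\begin{proof}
An element $x\in S_n$ with $x_i=0$ lies in $S_m$. Hence $x\mapsto x_i$ embeds
$S_n$ in $R$, and $S_n=Rs$ with $s_i\ne0$. Since $V/M$ and $V/F_n$ are
torsion free, so is $V/S_n$, and $\ind(s)=0$. Let $u$ and $u'$ be the $i$th
basis vectors of $F_n$ and $F_m$. We compute in two ways the length of
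$$
Y=V/(M+F_n+F_m)=X_n/Ru'=X_m/Ru .
$$

Pairing with $s$ defines a surjection $X_n\to R$ taking $u'$ to $s_i$. As
$X_n$ has rank one, the kernel is $X_{n,\tors}$. Therefore
$\len(Y)=t(n)+\ord(s_i)$.

Next, $a\in R$ kills the image of $u$ in $X_m$ if and only if $au+y\in M$ for
some $y\in F_m$. In that case $0=(s,au+y)=s_iy_i$, so $y_i=0$. Then
$au+y\in S_n$, and $a\in s_iR$. Conversely, for $a=s_i$ one may take
$y=s-s_iu$. Thus $u$ generates a copy of $R/s_iR$ in the torsion module
$X_m$, and $\len(Y)=t(m)-\ord(s_i)$.
\end{proof}

\subsection{Euler systems}

Fix a parity. Call a vertex \emph{definite} if its cardinality has that
parity, and \emph{indefinite} otherwise.

\begin{Def}\label{es}
An \emph{Euler system} for an isotropic submodule $L\subset V$ consists of
elements $\lambda_n\in R$ for $n$ definite and $\kappa_n\in L\cap F_n$ for
$n$ indefinite, such that
\begin{equation}\label{reciprocity}
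(\kappa_n)_i\,R=\lambda_{n*i}\,R
\end{equation}
for every indefinite $n$ and every $i$. A vertex is \emph{live} if the
element attached to it is nonzero. We write $\delta=\min_n\ord(\lambda_n)$.
\end{Def}

\begin{Lem}\label{kills}
If $n$ is definite, then $\lambda_n$ kills $V/(L+F_n)$. If there is a live
vertex, then $L$ has rank $r$.
\end{Lem}

\begin{proof}
Let $u_i$ be the $i$th basis vector of $F_{n*i}$. The $u_i$ form a basis of
$V/F_n$, and by (\ref{reciprocity}) the vector $\kappa_{n*i}\in L$ is a unit
multiple of $\lambda_nu_i$ modulo $F_n$. This proves the first claim. If
there is a live vertex, then some $\lambda_n$ is nonzero by
(\ref{reciprocity}), and the second claim follows.
\end{proof}

\subsection{The rigidity theorem}

\begin{Thm}\label{rigidity}
Suppose given an Euler system for an isotropic direct summand $M\subset V$,
and let $n$ be a live vertex. Put $z(n)=\ord(\lambda_n)$ if $n$ is definite,
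and $z(n)=\ind(\kappa_n)$ if $n$ is indefinite. Then $S_n$ and $X_n$ have
rank zero in the first case and rank one in the second, and
$$
t(n)=2z(n)-2\delta.
$$
\end{Thm}

\begin{proof}
By Lemma \ref{kills}, $M$ has rank $r$, and at a live definite vertex $m$ the
module $X_m$ is torsion and $S_m=0$. A live indefinite vertex $n$ has a live
neighbor by (\ref{reciprocity}), and Lemma \ref{edge} applies to any such
neighbor $m=n*i$. This gives the ranks. Writing $\kappa_n$ as a multiple of
$s$, we see that $z(m)=z(n)+\ord(s_i)$. Hence the function $2z-t$ takes the
same value at any two live neighbors.

Choose $o$ as in Lemma \ref{transverse}. We claim that every live vertex
$n\ne o$ has a live neighbor closer to $o$, that is, one of the form $n*i$
with $i$ in the symmetric difference of $n$ and $o$. If $n$ is definite, all
of its neighbors are live. If $n$ is indefinite, then $\kappa_n\notin F_o$
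because $M\cap F_o=0$. So $(\kappa_n)_i\ne0$ for some $i$ in the symmetric
difference, and $n*i$ is live.

It follows that $o$ is live and that $2z(n)-t(n)=2z(o)-t(o)=2z(o)$ for every
live $n$. In particular $z(n)\ge z(o)$. The vertex $o$ is definite since
$S_o=0$, and so $z(o)=\delta$.
\end{proof}

\subsection{A variant}\label{variant}

At a prime of multiplicative reduction we will meet an isotropic submodule
which may just fail to be a direct summand.

\begin{Cor}\label{bound}
Let $L\subset V$ be isotropic, and assume that $h=\len((V/L)_\tors)$ is at
most $1$. Suppose given an Euler system for $L$ and a live vertex $n$. Put
$S'=L\cap F_n$ and $X'=V/(L+F_n)$, and let
$$
w=\begin{cases}\ord(\lambda_n)&\text{if $n$ is definite,}\\
\len(S'/R\kappa_n)&\text{if $n$ is indefinite.}\end{cases}
$$
Then $S'$ and $X'$ have rank zero in the first case and rank one in the
second, and $\len(X'_\tors)\le 2w$, with equality if $\delta=0$.
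\end{Cor}

\begin{proof}
If $\delta=0$, then Lemma \ref{kills} gives $V=L\oplus F_m$ for some $m$, and
$h=0$. Thus $h\le\delta$ in all cases. Define $M$ by $M/L=(V/L)_\tors$. This
is an isotropic direct summand, to which Theorem \ref{rigidity} applies.
The exact sequence
$$
0\to S'\to S_n\to M/L\to X'\to X_n\to0
$$
gives the ranks. Let $c\le h$ be the length of $S_n/S'$. Then $z(n)=w+c$, and
\begin{equation}\label{exact formula}
\len(X'_\tors)=t(n)+h-c=2w-2\delta+h+c.
\end{equation}
Both claims follow from $0\le c\le h\le\delta$.
\end{proof}

\section{Iwasawa theory of elliptic curves}

Let $E$, $N$, $p$ and $K$ be as in the introduction. Write $\epsilon$ for the
quadratic character of $K$, and $\tau$ for a complex conjugation. Let $N^-$
be the largest divisor of $N$ composed of primes $q\ne p$ which are inert in
$K$. (The condition $\epsilon(q)=1$ at this point of \cite{How} is a misprint
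for $\epsilon(q)=-1$.)

\begin{Hyp}
The $G_K$-module $E[p]$ is absolutely irreducible, and $N^-$ is squarefree.
\end{Hyp}

Let $D_\infty=\bigcup D_m$ be the anticyclotomic $\Z_p$-extension of $K$,
with $[D_m:K]=p^m$. Put $\Gamma=\Gal(D_\infty/K)$ and
$\Lambda=\Z_p[[\Gamma]]$, and fix a topological generator $\gamma$ of
$\Gamma$. By class field theory, a prime $v\nmid p$ of $K$ is unramified in
$D_\infty$, and its decomposition group in $\Gamma$ is trivial if $v$ is inert
over $\Q$ and open if $v$ is split. A prime above $p$ has open inertia group.

\subsection{Selmer modules over $\Lambda$}\label{selmer}

For $v\mid pN^-$ there is a $G_{K_v}$-stable line $\Fil_v\subset T_p(E)$,
given by the Tate parametrization or by the kernel of reduction. The action
on $T_p(E)/\Fil_v\cong\Z_p$ is through an unramified character $\alpha_v$,
which is trivial if $v\mid N^-$. A local class at a place above $v$, with
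coefficients in $T_p(E)\otimes B$ for some $B$, is \emph{ordinary} if it
comes from the cohomology of $\Fil_v\otimes B$. Equivalently, it dies in the
cohomology of the quotient. Let
$$
\cS\subset\varprojlim H^1(D_m,T_p(E)),\qquad
\Sel(D_\infty,E[p^\infty])\subset\varinjlim H^1(D_m,E[p^\infty])
$$
consist of the classes which are ordinary above $pN^-$ and unramified
elsewhere, and let $X$ be the Pontryagin dual of the second group. We let
$\Lambda$ act on $X$ by $(a\phi)(c)=\phi(ac)$. The contragredient action
gives a module isomorphic to this one by means of $\tau$.

\begin{Def}
A prime $\gl\nmid pN$ of $K$, inert over $\Q$, is \emph{$k$-admissible} if
$\N\gl\not\equiv1\pmod p$ and $E[p^k]\cong\Z/p^k\Z\oplus\mu_{p^k}$ over
$K_\gl$. A local class at $\gl$ is \emph{ordinary} if it comes from the
second summand. Write $\cl_k$ for the set of these primes, and $\cn_k$ for
the set of their squarefree products.
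\end{Def}

Let $\eta:G_K\to\Gamma\subset\Lambda^\times$ be the inverse of the natural
character, and put $\T=T_p(E)\otimes\Lambda(\eta)$. For a $\Lambda$-module
$B$ write $\T_B=\T\otimes_\Lambda B$. Suppose that $\gl\in\cl_k$, and that
$B$ is finite and killed by $p^k$. Then $\T_B\cong B\oplus B(1)$ over
$K_\gl$. The pro-$p$ completion of $K_\gl^\times$ is $\Z_p$, so class field
theory and Kummer theory give
\begin{equation}\label{local}
H^1(K_\gl,\T_B)=H^1_\unr\oplus H^1_\ord\cong B\oplus B,
\end{equation}
functorially in $B$. In the limit this also holds for $B=\Lambda/p^k\Lambda$.

Set $A_k=(\Z/p^k\Z)[\Gal(D_k/K)]=\Lambda/J_k$ and $\T_k=\T_{A_k}$. Shapiro's
lemma identifies $H^1(K,\T_k)$ with $H^1(D_k,E[p^k])$, and similarly for the
local groups. For $m\ge k$ we have the projection $A_m\to A_k$, and the
injection $\nu:A_k\to A_m$ given by multiplication by
$p^{m-k}\sum_{g\in\Gal(D_m/D_k)}g$. These induce corestriction and
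restriction, combined with the natural maps between $E[p^m]$ and $E[p^k]$.

Let $\Sigma$ be the set of primes of $K$ dividing $pN$. For a finite set
$\Sigma'\supset\Sigma$ and a finite $\Lambda$-module $B$, let
$H^1_{\Sigma'}(\T_B)$ be the cohomology of the maximal extension of $K$
unramified outside $\Sigma'$. It is a finite group. Let
$$
C_k\subset U_k=\bigoplus_{v\in\Sigma}H^1(K_v,\T_k)
$$
consist of the elements which are ordinary at $v\mid pN^-$ and unramified at
the remaining $v$, and let $\Sel_k\subset H^1_\Sigma(\T_k)$ be the preimage
of $C_k$. Every local condition is the kernel of a map on cohomology, so
\begin{equation}\label{limits}
\cS=\varprojlim\Sel_k,\qquad \Sel(D_\infty,E[p^\infty])=\varinjlim\Sel_k.
\end{equation}

We now recall duality. Let $\iota$ be the involution of $\Lambda$ inverting
$\Gamma$, and let $\theta_k:A_k\to\Q_p/\Z_p$ be $p^{-k}$ times the
coefficient of the identity. The Weil pairing $e$ gives a pairing
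$(x\otimes a,y\otimes b)\mapsto e(x,y)ab^\iota$ on $\T_k$ with values in
$A_k(1)$, and composing with $\theta_k$ makes $\T_k$ its own Cartier dual.
For $\Sigma'$ stable under $\tau$, the sum of the local cup products is an
$A_k$-valued Hermitian form $\langle\ ,\ \rangle$ on
$\bigoplus_{v\in\Sigma'}H^1(K_v,\T_k)$. By the theorems of Tate and Poitou
\cite[I.2.3, I.4.10]{Mil}, this form is perfect, and the image of
$H^1_{\Sigma'}(\T_k)$ is its own orthogonal complement.

The rule $\tau(x\otimes a)=\tau x\otimes a^\iota$ makes $\tau$ act
semilinearly on these groups, with
$\langle\tau x,\tau y\rangle=\langle x,y\rangle^\iota$. Therefore
$$
(x,y)=\langle x,\tau y\rangle
$$
is a perfect, symmetric, $A_k$-bilinear form, compatible with the projections
$A_m\to A_k$. We use this form from now on. A $\tau$-stable submodule has the
same orthogonal complement under either form.

The two summands in (\ref{local}), for $B=A_k$, are $\tau$-stable and
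isotropic. The submodule $C_k\subset U_k$ is $\tau$-stable and is its own
orthogonal complement. For the ordinary condition, this holds because
$\Fil_v\otimes A_k$ is its own annihilator in $\T_k$. The unramified
condition is isotropic of order $\#H^0(K_v,\T_k)$, and this is the square
root of $\#H^1(K_v,\T_k)$ by local duality and the Euler characteristic
formula \cite[I.2.8]{Mil}.

\subsection{Euler systems over $\Lambda$}

Call $\gn\in\cn_k$ \emph{definite} if $\gn N^-$ has an odd number of prime
factors, and \emph{indefinite} otherwise. We assume given, for every $k>0$,
elements
$$
\lambda_\gn\in\Lambda/p^k\Lambda,\qquad
\kappa_\gn\in H^1(K,\T/p^k\T)=\varprojlim_mH^1(D_m,E[p^k]),
$$
indexed by the definite and the indefinite $\gn\in\cn_k$ respectively, and
compatible with reduction as $k$ varies. The class $\kappa_\gn$ is required
to be ordinary at the primes dividing $\gn pN^-$ and unramified elsewhere.
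We also require the two reciprocity laws, for $\gn\gl\in\cn_k$:
\begin{enumerate}
\item if $\gn\gl$ is indefinite, then $\loc_\gl(\kappa_{\gn\gl})$ is
$\lambda_\gn$ times a generator of $H^1_\ord(K_\gl,\T/p^k\T)$;
\item if $\gn\gl$ is definite, then $\loc_\gl(\kappa_\gn)$ is
$\lambda_{\gn\gl}$ times a generator of $H^1_\unr(K_\gl,\T/p^k\T)$.
\end{enumerate}
Taking $\gn=1$ and passing to the limit over $k$ gives an element
$\lambda^\infty\in\Lambda$ if $\epsilon(N^-)=-1$, and an element
$\kappa^\infty\in\cS$ if $\epsilon(N^-)=1$.

\begin{Thm}[Howard]\label{main}
Assume that this element is nonzero, and let $\gp$ be any height one prime of
$\Lambda$.
\begin{enumerate}
\item The $\Lambda$-modules $\cS$ and $X$ both have rank $0$ if
$\epsilon(N^-)=-1$, and both have rank $1$ if $\epsilon(N^-)=1$.
\item The torsion submodule of $X$ satisfies
$$
\ord_\gp\big(\chr(X_\tors)\big)\le2\cdot
\begin{cases}\ord_\gp(\lambda^\infty)&\text{if }\epsilon(N^-)=-1,\\
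\ord_\gp\big(\chr(\cS/\Lambda\kappa^\infty)\big)&\text{if }\epsilon(N^-)=1.
\end{cases}
$$
\item Suppose there is a $k_0$ such that, for every $j\ge k_0$, some
$\lambda_\gn$ with $\gn\in\cn_j$ definite has nonzero image in
$\Lambda/(\gp,p^{k_0})$. Then the inequality in (b) is an equality.
\end{enumerate}
\end{Thm}

The proof is completed in \S\ref{proof}. It uses the hypothesis of (c) only
for $j=k_0$.

\subsection{Admissible primes}

The next lemma is due to Bertolini and Darmon \cite[Theorem 3.2]{BD} when the
representation on $E[p]$ is surjective. We adapt their argument to our
weaker hypothesis.

\begin{Lem}\label{chebotarev}
For every nonzero $c\in H^1(K,E[p])$ and every $j$, infinitely many
$\gl\in\cl_j$ satisfy $\loc_\gl(c)\ne0$.
\end{Lem}

\begin{proof}
Let $G$ be the image of $G_\Q$ in $\mathrm{Aut}(E[p^j])$, and put
$K'=K(E[p^j])$. As $K$ is ramified at a prime not dividing $pN$, we have
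$\Gal(K'/\Q)=\Gal(K/\Q)\times G$. Inertia at $p$ provides an element
$\sigma\in G$ with eigenvalues $1$ and $a$, where $a$ is a primitive root
modulo $p$. Since $p>3$, we have $a^2\not\equiv1\pmod p$.

We claim that $-1\in G$. It is enough to find $-1$ in the reduction
$\overline G\subset\mathrm{GL}_2(\F_p)$, for then the $p^{j-1}$th power of a
lift is $-1$. An irreducible subgroup of $\mathrm{GL}_2(\F_p)$ contains
$\mathrm{SL}_2(\F_p)$, or has projective image $A_4$, $S_4$ or $A_5$, or
normalizes a Cartan subgroup \cite[\S\S2.4--2.6]{Ser}. In the first two cases
the commutator subgroup of $\overline G$ has even order, and so contains
$-1$, the only involution in $\mathrm{SL}_2(\F_p)$. In the last case
$\overline G$ permutes two lines over $\overline\F_p$. Some $g\in\overline G$
exchanges them, whereas $\sigma$ has nonzero trace and so preserves both.
Then $\sigma g\sigma g^{-1}$ is the scalar $a$, a power of which is $-1$.

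The group $H^1(K,E[p])$ is the direct sum of the groups $H^1(\Q,W)$ for
$W=E[p]$ and $W=E[p]\otimes\epsilon$, and the same holds locally at an inert
prime. We may therefore take $c$ to be a cocycle representing a nonzero class
in $H^1(\Q,W)$. A central element of $\Gal(K'/\Q)$ acts as $-1$ on $W$, so
$H^1(K'/\Q,W)=0$. The restriction of $c$ to $G_{K'}$ is thus a nonzero
$G_\Q$-equivariant homomorphism to $W$, and is surjective by irreducibility.

Choose $g\in G_\Q$, nontrivial on $K$, which acts on $E[p^j]$ as $\pm\sigma$,
the sign being such that it acts on $W$ as $\sigma$. Then $(g-1)W\ne W$.
Multiplying $g$ by an element of $G_{K'}$, we arrange that
$c(g)\notin(g-1)W$. By Chebotarev's theorem, infinitely many primes $\ell$
have Frobenius $g$ in the finite extension of $K'$ cut out by $c$. Such an
$\ell$ is inert in $K$, is congruent to $a$ modulo $p^j$, and has
$\loc_\ell(c)\ne0$. The Frobenius of the prime $\gl$ above it acts on
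$E[p^j]$ as $\sigma^2$, with eigenvalues $1$ and $a^2=\N\gl$. Hence
$\gl\in\cl_j$.
\end{proof}

Let $\Sigma'\supset\Sigma$ be finite. We say that a finite set
$Q\subset\cl_j$ \emph{detects} $\Sigma'$ if
$\loc_Q=\bigoplus_{\gl\in Q}\loc_\gl$ is injective on $H^1_{\Sigma'}(E[p])$.
By Lemma \ref{chebotarev} there is such a set, disjoint from $\Sigma'$, with
at most $\dim H^1_{\Sigma'}(E[p])$ elements. This bound does not depend
on $j$.

\begin{Lem}\label{injective}
If $Q\subset\cl_j$ detects $\Sigma'$, then $\loc_Q$ is injective on
$H^1_{\Sigma'\cup Q}(\T_B)$ for every finite $\Lambda$-module $B$ killed
by $p^j$.
\end{Lem}

\begin{proof}
A class in the kernel is unramified at $Q$, so the case $B=\F_p$ is the
definition. In general, take an exact sequence $0\to B'\to B\to\F_p\to0$.
A class in the kernel maps to zero in $H^1_{\Sigma'\cup Q}(E[p])$, and so
comes from some $c'\in H^1_{\Sigma'\cup Q}(\T_{B'})$. By (\ref{local}) we
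have $\loc_Q(c')=0$. Hence $c'=0$, by induction on the length of $B$.
\end{proof}

\begin{Lem}\label{exchange}
Let $J$ be an open ideal of $\Lambda$ containing $p^k$, and let $\gn\in\cn_k$
be definite with $\lambda_\gn\not\equiv0\pmod J$. For every $j\ge k$ there
is an $\gn(j)\in\cn_j$, with the same number of prime factors as $\gn$, such
that $\lambda_{\gn(j)}\not\equiv0\pmod J$.
\end{Lem}

\begin{proof}
Suppose that some $\gl\mid\gn$ does not lie in $\cl_j$. Let $\Sigma'$ consist
of $\Sigma$ and the primes dividing $\gn$. By the second reciprocity law, the
image of $\kappa_{\gn/\gl}$ in $H^1_{\Sigma'}(\T/J\T)$ is nonzero. By Lemma
\ref{injective}, it has nonzero localization at some $\gl'\in\cl_j$ outside
$\Sigma'$. The same law now gives $\lambda_{\gn\gl'/\gl}\not\equiv0\pmod J$.
Repeat until all the prime factors lie in $\cl_j$.
\end{proof}

\subsection{Passage to the limit}\label{limit}

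Fix $r\ge1$, and suppose that for all large $j$ we are given a set
$$
Q(j)=\{\gl_1(j),\dots,\gl_r(j)\}\subset\cl_j
$$
of $r$ primes which detects $\Sigma$. Define $V$, its bilinear form and its
submodules $F_n$ as in \S\ref{dvr}, but over $\Lambda$, and let $V_k$ and
$F_{n,k}$ be their reductions modulo $J_k$. A vertex $n$ is definite if
$\prod_{i\in n}\gl_i(j)$ is definite.

For each $j$ and $i$, choose generators $e_i$ and $f_i$ of the unramified and
ordinary summands of $H^1(K_{\gl_i(j)},\T_j)$ with $(e_i,f_i)=1$. By
(\ref{local}) these choices identify
$$
\bigoplus_{\gl\in Q(j)}H^1(K_\gl,\T_B)=V\otimes_\Lambda B,
$$
functorially in the finite $A_j$-module $B$. For $B=A_k$ with $k\le j$ the
identification respects the bilinear forms. By Lemma \ref{injective},
$\loc_{Q(j)}$ embeds $H^1_{\Sigma\cup Q(j)}(\T_k)$ in $V_k$. We record the
following \emph{data of level $k$}:
\begin{enumerate}
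\item the image $H_k\subset V_k$ of this embedding, the map $H_k\to U_k/C_k$
given by localization at $\Sigma$, and its kernel $L_k$;
\item the isomorphism $\loc_{Q(j)}:\Sel_k\to L_k\cap F_{\emptyset,k}$;
\item for each vertex $n$, the image of $\lambda_\gn$ in $A_k$ or of
$\kappa_\gn$ in $L_k\cap F_{n,k}$, where $\gn=\prod_{i\in n}\gl_i(j)$.
\end{enumerate}

The groups $V_k$, $U_k$ and $\Sel_k$ are finite and do not depend on $j$, so
there are only finitely many possibilities for the data of level $k$. By a
diagonal argument we may pass to a subsequence of the $j$ along which, for
every $k$, these data are eventually constant. From now on the notation refers
to the eventual values. Any finite number of levels can be computed with a
single $Q(j)$, so the data are compatible as $k$ varies. In the inverse limit
we obtain submodules
$$
L\subset H\subset V,\qquad H/L\hookrightarrow\varprojlim U_k/C_k,
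$$
and elements $\lambda_n\in\Lambda$ and $\kappa_n\in L\cap F_n$.

\begin{Prop}\label{model}
The submodule $L$ is isotropic, and the elements $\lambda_n$ and $\kappa_n$
satisfy (\ref{reciprocity}) with $R=\Lambda$. There are isomorphisms
$$
\cS\cong L\cap F_\emptyset,\qquad X\cong V/(L+F_\emptyset),
$$
and the element at the vertex $\emptyset$ is $\lambda^\infty$ or the image of
$\kappa^\infty$.
\end{Prop}

\begin{proof}
Let $G_k$ be the image of $H^1_{\Sigma\cup Q(j)}(\T_k)$ in $U_k\oplus V_k$,
for $j$ large. Then $L_k$ is the projection to $V_k$ of
$G_k\cap(C_k\oplus V_k)$. By the duality statements of \S\ref{selmer}, the
orthogonal complement of this intersection is $G_k+(C_k\oplus0)$. Thus
$y\in V_k$ is orthogonal to $L_k$ if and only if $(0,y)\in G_k+(C_k\oplus0)$,
that is, if and only if $y\in L_k$. So $L_k^\perp=L_k$, and in particular $L$
is isotropic.

It follows that the orthogonal complement of $L_k\cap F_{\emptyset,k}$ is
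$L_k+F_{\emptyset,k}$. The pairing $\theta_k((x,y))$ therefore gives an
isomorphism
$$
V_k/(L_k+F_{\emptyset,k})\cong\Hom(\Sel_k,\Q_p/\Z_p).
$$
As $\theta_m\circ\nu=\theta_k$, the projections on the left correspond to the
duals of the maps $\nu$ on the right. Inverse limits of finite groups are
exact, so (\ref{limits}) gives the description of $X$. That of $\cS$, and the
claim about the vertex $\emptyset$, follow from (\ref{limits}) and the
construction.

Finally, the reciprocity laws say that $(\kappa_n)_i$ and $\lambda_{n*i}$
generate the same ideal in every $A_k$. Ideals of $\Lambda$ are closed, so
they generate the same ideal in $\Lambda$.
\end{proof}

To apply \S\ref{dvr} it remains to bound the torsion in $V/L$. The next lemma
makes this a local question.

\begin{Lem}\label{saturated}
The $\Lambda$-module $V/H$ is torsion free.
\end{Lem}

\begin{proof}
Suppose that $ax\in H$ with $x\in V$ and $0\ne a\in\Lambda$, and fix $k$. The
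ideals $J_m'=\{b\in\Lambda\mid ab\in J_m\}$ decrease and have intersection
zero. By compactness, $J_m'\subset J_k$ for some $m\ge k$. Consider the exact
sequence
$$
0\to\Lambda/J_m'\xrightarrow{\ a\ }A_m\to A_m/aA_m\to0 .
$$
For $Q=Q(j)$ with $j$ large, the image of $ax$ in $V_m$ is $\loc_Q(c)$ for
some $c\in H^1_{\Sigma\cup Q}(\T_m)$. The reduction of $c$ modulo $a$ is
killed by $\loc_Q$, and so vanishes by Lemma \ref{injective}. Hence $c$ comes
from a class $c'\in H^1_{\Sigma\cup Q}(\T/J_m'\T)$. Since
$a:V/J_m'V\to V_m$ is injective, $\loc_Q(c')$ is the image of $x$. Reducing
modulo $J_k$ shows that $x$ maps into $H_k$. As $k$ was arbitrary, $x\in H$.
\end{proof}

Write $\varprojlim U_k/C_k=\bigoplus_{v\in\Sigma}Z_v$.

\begin{Lem}\label{local torsion}
The $\Lambda$-module $Z_v$ is torsion free, except possibly when $v\mid p$,
$p\mid N$ and $p$ is inert in $K$. In that case its torsion submodule embeds
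in $\Lambda/(\gamma^{p^s}-1)$ for some $s\ge0$.
\end{Lem}

\begin{proof}
Suppose first that $v\nmid pN^-$, so that $v$ is split over $\Q$. Let $I_v$
be the inertia group, and $B_k$ the finite group $H^1(I_v,E[p^k])$.
Restriction embeds $Z_v$ in $\varprojlim_k(B_k\otimes\Lambda(\eta))^{\Frob_v}$.
A positive power of $\Frob_v$ acts trivially on $B_k$, and so acts on
$B_k\otimes\Lambda(\eta)$ as an element $\gamma'\ne1$ of $\Gamma$.
Multiplication by $\gamma'-1$ is injective on $\Lambda/p\Lambda$, and hence
on $B_k\otimes\Lambda$. Therefore $Z_v=0$.

If $v\mid pN^-$, then $Z_v$ is the image of
$H^1(K_v,\T)\to H^1(K_v,\Lambda(\psi))$, where $\psi=\alpha_v\eta$. For
$v\mid N^-$ the character $\psi$ is trivial, and the target
$\Hom(G_{K_v},\Lambda)$ is torsion free.

Now let $v\mid p$. A cocycle with values in $\Lambda(\psi)$ whose class is
torsion has the form $g\mapsto(\psi(g)-1)x$, with $x$ in the fraction field
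of $\Lambda$. Let $\omega$ be a greatest common divisor of the elements
$\psi(g)-1$ in the factorial ring $\Lambda$. Then $x\in\omega^{-1}\Lambda$.
So the torsion submodule of $H^1(K_v,\Lambda(\psi))$ is isomorphic to
$\Lambda/\omega\Lambda$, and is generated by the cocycle $b=(\psi-1)/\omega$.
Taking $g$ in inertia, we see that the ideal generated by the $\psi(g)-1$
contains $\gamma^{p^t}-1$ for some $t$. It therefore contains
$\alpha_v(g)^{p^t}-1$ for every $g$. If $\alpha_v\ne1$, one of these is a
nonzero element of $\Z_p$, and so is coprime to $\gamma^{p^t}-1$. Then
$\omega$ is a unit and we are done.

Suppose that $\alpha_v=1$. Good reduction is then impossible, since the
reduced curve would have infinitely many points over a finite field. So
$p\mid N$, and $E$ is a Tate curve over $K_v$, with period $q_E$. We may take
$\omega=\gamma^{p^s}-1$, where $\gamma^{p^s}$ generates the decomposition
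group of $v$. This settles the case of inert $p$, so let $p$ split, and
identify $K_v$ with $\Q_p$. Write $\eta(g)=\gamma^{p^s\chi(g)}$ for
$g\in G_{\Q_p}$. Then $\chi$ is a ramified homomorphism to $\Z_p$, which we
also view as a homomorphism on $\Q_p^\times$, and $b\equiv\chi\pmod\omega$.
If $ab\in Z_v$ with $a\in\Lambda$, then reducing modulo $\omega$ shows that
$\chi\otimes a$ lifts to $H^1(\Q_p,T_p(E))\otimes\Lambda/\omega\Lambda$. The
connecting map $H^1(\Q_p,\Z_p)\to H^2(\Q_p,\Z_p(1))=\Z_p$ is cup product with
the Kummer class of $q_E$, and takes $\chi$ to $\pm\chi(q_E)$. Hence
$\chi(q_E)a=0$ in the free $\Z_p$-module $\Lambda/\omega\Lambda$. It suffices
to show that $\chi(q_E)\ne0$, for then $\omega\mid a$ and the class of $ab$
is zero.

Let $\beta\in K$ generate a positive power of $v$, and put
$u=\beta/\bar\beta$. Viewing $\eta$ as an idele class character, we have
$\eta_v(\beta)\eta_{\bar v}(\beta)=1$. Since $\eta$ is anticyclotomic,
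$\eta_{\bar v}(\beta)=\eta_v(\bar\beta)^{-1}$. Thus $\chi(u)=0$. The kernel
of $\chi$ on $\Z_p^\times$ is finite, so if $\chi(q_E)=0$ then
$q_E^{\ord_v(u)}u^{-\ord_v(q_E)}$ is a root of unity, and $q_E$ is algebraic.
But the period of a Tate curve with algebraic $j$-invariant is transcendental
\cite{BDGP}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

If the hypothesis of (c) holds, choose a definite $\gn\in\cn_{k_0}$ such that
$\lambda_\gn$ is nonzero modulo $(\gp,p^{k_0})$. This ideal is closed, so
$\lambda_\gn$ is nonzero modulo some open ideal $J\supset(\gp,p^{k_0})$. Let
$\gn(j)$ be given by Lemma \ref{exchange}. If the hypothesis of (c) does not
hold, put $\gn(j)=1$. In either case the number $r_0$ of prime factors of
$\gn(j)$ is independent of $j$.

Set $r=r_0+\dim H^1_\Sigma(E[p])+1$. Enlarge the set of prime factors of
$\gn(j)$ to a set $Q(j)\subset\cl_j$ of $r$ primes which detects $\Sigma$,
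numbering the factors of $\gn(j)$ first. Let $L\subset V$ be the result of
applying \S\ref{limit} to these sets.

By Lemmas \ref{saturated} and \ref{local torsion}, the torsion submodule of
$V/L$ is either zero or a submodule of $\Lambda/(\gamma^{p^s}-1)$. The
element $\gamma^{p^s}-1$ is a product of distinct primes of $\Lambda$, so the
localization of this torsion submodule at $\gp$ has length at most one. By
Proposition \ref{model} we may therefore apply Corollary \ref{bound} to
$L_\gp\subset V_\gp$, over the discrete valuation ring $R=\Lambda_\gp$, at
the live vertex $\emptyset$. The modules $S'$ and $X'$ of that corollary are
$\cS_\gp$ and $X_\gp$, and its conclusions are (a) and (b).

Under the hypothesis of (c), the element $\lambda_{\{1,\dots,r_0\}}$ is
congruent modulo $J$ to $\lambda_{\gn(j)}$ for all large $j$ in our
subsequence. It does not lie in $J$, and so does not lie in $\gp$. Hence
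$\delta=0$, and Corollary \ref{bound} gives equality. \qed

\begin{Rem}
Unless $p$ divides $N$ and is inert in $K$, the module $V/L$ is torsion free.
In that case (\ref{exact formula}) measures the error in (b) at all primes at
once. If $d\in\Lambda$ is a greatest common divisor of the finitely many
limit elements $\lambda_n$, then $d^2\cdot\chr(X_\tors)$ is equal to
$(\lambda^\infty)^2\Lambda$ or to $\chr(\cS/\Lambda\kappa^\infty)^2$,
according to the sign.
\end{Rem}

\end{document}
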